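\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\vs}{\mathbf{s}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\reach}{reach}
\DeclareMathOperator{\DA}{DA}
\let\leq\leqslant
\let\geq\geqslant

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\title{Bounded-Curvature Reachability in a Convex Polygon\\
  by Common Tangents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Consider a point that drives forward, with turning radius at least
  one, inside a convex polygon with $n$ edges. Ahn, Cheong,
  Matou\v{s}ek and Vigneron proved that the set of locations it can
  visit from a given position and direction is bounded by $O(n)$ unit
  arcs and can be computed in $O(n^2)$ time, and that paths of type
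  CCSCS (C for a unit arc, S for a segment) visit all of them. We give
  a short, self-contained proof of these results. It rewrites paths by
  inserting common tangents, and needs no results on shortest paths,
  on disks inside closed curves, or on medial axes.
\end{abstract}

\section{Introduction}

A vehicle that cannot reverse and has a limited steering angle is
commonly modeled by a point that follows a path of curvature at most
one. Dubins~\cite{dubins} determined the shortest such paths between
two configurations, that is, positions with directions. Among
polygonal obstacles, shortest paths are concatenations of Dubins
paths, as Jacobs and Canny~\cite{jc} showed, and finding one is
NP-hard~\cite{rw}. Fortune and Wilfong~\cite{fw} and Backer and
Kirkpatrick~\cite{bk} gave algorithms for the existence problem.
Inside a convex polygon, Agarwal et al.~\cite{agarwal} find a shortest
path in $O(n^2\log n)$ time.

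Ahn, Cheong, Matou\v{s}ek and Vigneron~\cite{acmv} asked which
\emph{points} of a convex polygon can be reached from a given
configuration. They showed that these points form a region of linear
complexity, computed it in quadratic time, and proved that CCSCS paths
suffice. We know of no other proof than theirs. For a start on the
boundary, it closes paths up into simple loops and applies the lemma
of Pestov and Ionin~\cite{pi} (see also~\cite{aat,pz}) that such a
loop encloses a unit disk, together with the pocket lemma
of~\cite{agarwal}. For a general start, it uses the theorems of Dubins
and of Jacobs and Canny, and deforms each type of Dubins path
separately. The algorithm calls linear-time medial axis routines.

We prove the same results (Theorem~\ref{t:main}) without any of these
tools. In a convex polygon, a path made of arcs and segments is kept
inside by linear inequalities on the centers of its arcs. The
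intermediate value theorem supplies common tangents between parts of
such paths. With these two facts, two rewriting rules remove all but
one change of turning direction, and a linear program in two variables
reduces the final circle to a constant number of candidates per edge.

Several ideas are borrowed. From~\cite{acmv} we take the reduction to
boundary configurations, the directly accessible region, the canonical
starts and the rolling disk that produces them, and the idea of a last
useful configuration on each edge. We call the latter an anchor, after
the anchored circles of~\cite{agarwal}. Inequality~\eqref{e:roll}
below is a form of Blaschke's rolling theorem~\cite{blaschke}.
Distinguishing curves by whether their directions spread over more
than~$\pi$ is central to the work of Saldanha and
Z\"uhlke~\cite{sz}. Approximation by extreme turns is standard in
control theory, and Dubins' theorem itself has been reproved by
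simplifying piecewise paths~\cite{ekp,akr}.

\section{Notation and basic lemmas}

Let $P$ be a closed convex polygon with $n$ edges. We write
$e(\psi)=(\cos\psi,\sin\psi)$ for the direction with \emph{heading}
$\psi\in\mathbb{R}$, and $u(\psi)=(\sin\psi,-\cos\psi)$ for the normal
to its right. Thus $u'=e$ and $u(\psi)\cdot e(\theta)=\sin(\psi-\theta)$.

A \emph{path} is a curve $x\colon[0,T]\to\mathbb{R}^2$ with
$x'=e(\theta)$, where the heading $\theta$ is a real $1$-Lipschitz
function. This is the usual condition of average curvature at most
one. The path is \emph{feasible} if it lies in~$P$. A
\emph{configuration} is a pair $\vq=(x,\theta)$, with $\theta$ taken
modulo~$2\pi$. Its \emph{left center} is $x-u(\theta)$ and its
\emph{right center} is $x+u(\theta)$. The set of endpoints of feasible
paths that start at $\vq$ is $\reach(\vq)$. A feasible path \emph{can
be replaced} by any feasible path with the same starting configuration
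and the same endpoint; the final heading may change.

The letters $L$, $R$, $C$ and $S$ stand for a left unit arc, a right
unit arc, either of these, and a segment. A \emph{left-turning} path,
written $\cL$, consists of finitely many pieces $L$ and $S$. A
\emph{right-turning} path, written $\cR$, consists of finitely many
pieces $R$ and~$S$. Every piece may have length zero. The
\emph{directly accessible region} $\DA(\vq)$ is the set of endpoints
of feasible $CS$ paths from~$\vq$. All definitions and statements are
also used in mirror image.

\paragraph{Safe arcs.}
Put $h(\psi)=\max_{y\in P}u(\psi)\cdot y$. We call $\psi$ an
\emph{edge heading} if $u(\psi)$ is the outer normal of an edge.
Consecutive edge headings differ by less than~$\pi$. A point $c$
\emph{fits} an interval $I$ if
\[
  u(\psi)\cdot c+1\leq h(\psi)
  \qquad\text{for every edge heading $\psi\in I$.}
\]
In that case the arc $\{c+u(\psi):\psi\in I\}$ is \emph{safe}. For a
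left arc, $I$ is its range of headings; for a right arc, it is that
range shifted by~$\pi$. Every arc in $P$ is safe.

\begin{lemma}\label{l:safe}
  A path made of finitely many segments and safe arcs, with both
  endpoints in $P$, is feasible.
\end{lemma}
\begin{proof}
  Suppose the path goes beyond the line of an edge with
  heading~$\psi$. Let $x$ be its first point that maximizes
  $u(\psi)\cdot x$. This is not an endpoint, so the tangent at $x$ is
  parallel to the edge. As $x$ is the first maximum, the path arrives
  there on an arc, and the center $c$ of that arc satisfies
  $x=c+u(\psi)$. This arc is not safe.
\end{proof}

\paragraph{Monotonicity.}
Along a path, the left center $\ell=x-u(\theta)$ has velocity
$(1-\theta')e(\theta)$, a nonnegative multiple of~$x'$. Taking the
product with $u(\psi)$ gives the following.

\begin{lemma}\label{l:mono}
  Both $u(\psi)\cdot x$ and $u(\psi)\cdot\ell$ are nondecreasing while
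  $\theta\in[\psi-\pi,\psi]$, and nonincreasing while
  $\theta\in[\psi,\psi+\pi]$.
\end{lemma}

In particular, let $c$ be the left center at a point with heading
$\chi$ on a left-turning path, and let $y$ be a point with heading
$\psi$ on the same path. Then
\begin{equation}\label{e:roll}
  u(\psi)\cdot c+1\leq u(\psi)\cdot y
  \qquad\text{whenever } |\psi-\chi|\leq\pi .
\end{equation}
So if the path is feasible and its range of headings is $[a,b]$, then
$c$ fits $[a,b]\cap[\chi-\pi,\chi+\pi]$.

\paragraph{Bridges.}
We parametrize curves by heading. A \emph{track} is a map $X$ from an
interval to the plane that has the form $X(\psi)=c+\sigma u(\psi)$,
$\sigma\in\{1,-1,0\}$, on each of finitely many subintervals, and
whose jump at any $\psi$ is parallel to $e(\psi)$. At a jump,
$X(\psi)$ may denote either one-sided limit. A fixed point is a track,
and so is a left-turning or right-turning path, whose segments are the
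jumps. A configuration $\vq=(x,\theta)$ with left center $\ell$ and
right center $r$ defines the track
\[
  X_{\vq}(\psi)=\ell+u(\psi)\quad\text{for }\psi\geq\theta,
  \qquad
  X_{\vq}(\psi)=r-u(\psi)\quad\text{for }\psi\leq\theta ,
\]
which gives the point where a single arc from $\vq$ attains
heading~$\psi$.

The \emph{offset} $p_X(\psi)=u(\psi)\cdot X(\psi)$ measures how far to
the right the tangent line lies. It is continuous, and its one-sided
derivatives are the one-sided limits of $e(\psi)\cdot X(\psi)$. A
\emph{bridge} from $X$ to $Y$ at $\psi$ is a segment from $X(\psi)$ to
$Y(\psi)$ with $Y(\psi)-X(\psi)=\lambda e(\psi)$ for some
$\lambda\geq0$. A path can use it to change from $X$ to~$Y$.

\begin{lemma}[Bridge lemma]\label{l:bridge}
  Let $X$ and $Y$ be tracks on $[a,b]$, where $a<b$. If
  $p_Y(a)\leq p_X(a)$ and $p_Y(b)\geq p_X(b)$, then there is a bridge
  from $X$ to $Y$ at some $\psi\in[a,b]$.
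\end{lemma}
\begin{proof}
  Let $g=p_Y-p_X$. If $g$ is negative somewhere, let $\psi$ be its
  next zero; the left derivative there is nonnegative. Otherwise let
  $\psi=a$; then $g(\psi)=0$ and the right derivative is nonnegative.
  In both cases $u\cdot(Y-X)=0$ and $e\cdot(Y-X)\geq0$ at~$\psi$.
\end{proof}

\paragraph{Shortcuts.}
Our first rewriting rule deals with turns of at most half a circle.

\begin{lemma}\label{l:short}
  A feasible $R\cL\cR$ path in which $\cL$ turns by at most $\pi$ can
  be replaced by a $CS$ path followed by a final part of~$\cR$. In
  particular, if $\cR$ is empty, the endpoint is directly accessible.
\end{lemma}
\begin{proof}
  Let the path start at $\vq=(x,\theta)$, and let $\cL$ have headings
  $[a,b]$, so that $a\leq\theta$. If $a=b$, then $\cL$ is a segment
  and we are done. Otherwise let $X=X_{\vq}$. For $\psi\in[a,b]$, let
  $Y(\psi)$ be the point of $\cR$ with heading $\psi$, or the endpoint
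  of $\cR$ if there is none.

  From $X(a)$ to $Y(a)$ the heading of the path stays in $[a,b]$, so
  $p_Y(a)\leq p_X(a)$ by Lemma~\ref{l:mono}. If $\theta\geq b$, the
  heading also stays in $[a,b]$ from $X(b)$ to $Y(b)$, so
  $p_Y(b)\geq p_X(b)$. If $\theta<b$, take $\psi\in[\theta,b]$ and a
  point $y$ of $\cL$ with heading~$\psi$. Up to $y$ the heading stays
  in $[a,\psi]$, so Lemma~\ref{l:mono} for the left center gives
  $p_X(\psi)\leq u(\psi)\cdot y\leq h(\psi)$. Hence the left arc
  $X([\theta,b])$ is safe, and $\psi=b$ again gives
  $p_Y(b)\geq p_X(b)$.

  Follow one arc from $\vq$ to a bridge from $X$ to $Y$, cross it, and
  continue along~$\cR$. All arcs are safe, so Lemma~\ref{l:safe}
  applies.
\end{proof}

\section{Left-turning paths from an edge}

A \emph{boundary configuration} lies on an edge of $P$ and is directed
along it. It is \emph{counterclockwise} if $P$ is on its left. A right
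arc from such a configuration leaves $P$ at once, so its directly
accessible points are reached by $LS$ paths.

Consider an edge with heading $\psi$, and slide a point $c$ in
direction $e(\psi)$ along the line $u(\psi)\cdot c+1=h(\psi)$. For
each edge heading $\psi'\in(\psi,\psi+\pi)$, the product
$u(\psi')\cdot c$ increases linearly. So there is a last position at
which $c$ fits $(\psi,\psi+\pi)$. For this position we call
$(c+u(\psi),\psi)$ the counterclockwise \emph{anchor} of the edge. It
depends only on $P$, and it is a boundary configuration if it lies
in~$P$.

\begin{prop}\label{p:edge}
  Let $t$ be the endpoint of a feasible left-turning path from a
  counterclockwise boundary configuration~$\vq$. Then $t\in\DA(\vq)$,
  or a feasible $LSL$ path leads from $\vq$ to a counterclockwise
  anchor $\vq'$ with $t\in\DA(\vq')$.
\end{prop}
\begin{proof}
  Let the path have headings $[a,b]$. By Lemma~\ref{l:short} we may
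  assume $b>a+\pi$. Let $c$ be its left center at heading $b-\pi$.
  By~\eqref{e:roll}, we have $u(b)\cdot c+1\leq u(b)\cdot t$, and $c$
  fits $[\max(a,b-2\pi),b]$. By periodicity, $c$ fits $[a,b]$.

  Maximize $u(b-\pi)\cdot v$ over all points $v$ that fit $[a,b]$.
  This linear program has the feasible point~$c$. Since $a$ is an edge
  heading, $b-\pi$ lies between two consecutive edge headings in
  $[a,b]$, so the program is bounded and has an optimal vertex~$v$.
  As $u(b-\pi)=-u(b)$,
  \begin{equation}\label{e:lp}
    u(b)\cdot v+1\leq u(b)\cdot c+1\leq u(b)\cdot t .
  \end{equation}
  At an optimal vertex, the objective vector is a nonnegative
  combination of two independent normals of tight constraints. So $v$
  is tight for edge headings $\psi\leq b-\pi\leq\psi'$ with
  $0<\psi'-\psi<\pi$, each congruent modulo $2\pi$ to a number in
  $[a,b]$. Since $\psi+2\pi>b$, this forces $\psi\geq a$. Thus $v$
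  fits $(\psi,\psi+\pi)$ and cannot slide further because of~$\psi'$.
  It is therefore the left center of the anchor $\vq'$ with
  heading~$\psi$.

  Let $X$ and $Y$ be the counterclockwise unit circles about the left
  centers of $\vq$ and~$\vq'$. By~\eqref{e:roll}, the center of $X$
  fits $[a,a+\pi]$. Put $m=\min(\psi,a+\pi)$. We claim that there is a
  bridge from $X$ to $Y$ in $[a,m]$. If $\psi=a$, then $\vq'$ lies
  straight ahead of $\vq$ by the definition of the anchor. Otherwise
  we apply Lemma~\ref{l:bridge}. We have $p_Y(a)\leq h(a)=p_X(a)$.
  Since $u(a+\pi)=-u(a)$, this also gives $p_Y(m)\geq p_X(m)$ when
  $m=a+\pi$. When $m=\psi$, we have $p_Y(m)=h(m)\geq p_X(m)$.

  There is also a bridge from $Y$ to the point $t$ in $[\psi,b]$,
  by~\eqref{e:lp} and because $u(\psi)\cdot t\leq h(\psi)=p_Y(\psi)$.
  The two bridges give an $LSLS$ path from $\vq$ through $\vq'$
  to~$t$. Both of its arcs are safe, so it is feasible.
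\end{proof}

\section{One change of turning direction suffices}

Let $\vs=(s,\theta)$ be any configuration in~$P$. As in~\cite{acmv}, a
\emph{canonical $RL$-start} is a feasible $RL$ path from $\vs$ to a
counterclockwise boundary configuration. The center of its left arc
lies at distance two from the right center of $\vs$, and at distance
one from the line of the edge, on the inner side. So there are at most
two possible final configurations on each edge.

\begin{lemma}\label{l:start}
  A feasible $R\cL$ path from $\vs$ to a point $t\notin\DA(\vs)$ can
  be replaced by a canonical $RL$-start followed by a left-turning
  path.
\end{lemma}
\begin{proof}
  Let $\cL$ start with heading $a$, and let $Y$ be its track. By
  Lemma~\ref{l:short}, it turns by more than~$\pi$. Let $r$ be the
  right center of~$\vs$. If we prolong the right arc to a heading
  $\beta\leq a$, the left center moves to $c_\beta=r-2u(\beta)$.
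  Note that
  \begin{equation}\label{e:min}
    u(a)\cdot c_\beta+1\geq u(a)\cdot c_a+1=p_Y(a),\qquad
    u(a+\pi)\cdot c_\beta+1\leq u(a+\pi)\cdot c_a+1\leq p_Y(a+\pi),
  \end{equation}
  where the last step is~\eqref{e:roll}.

  For an edge heading $\psi<a+\pi$ and $\beta\leq\min(a,\psi)$,
  consider the inequality $u(\psi)\cdot c_\beta+1\leq h(\psi)$. Call
  $(\beta,\psi)$ a \emph{contact} if equality holds. The inequality is
  true at $\beta=\min(a,\psi)$. For $\psi\geq a$ this follows
  from~\eqref{e:roll}, and for $\psi<a$ the left side is
  $u(\psi)\cdot r-1\leq u(\psi)\cdot s$. If there were no contact,
  then by continuity and periodicity it would hold for all $\beta$ and
  all edges. Then $P$ would contain the disk of radius three about
  $r$, hence both unit circles tangent to $\vs$, and $\DA(\vs)$ would
  be all of~$P$.

  So let $(\beta^*,\psi^*)$ be a contact with $\beta^*$ largest. For
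  each $\beta\in[\beta^*,a]$, the point $c_\beta$ fits
  $[\beta,a+\pi]$, by continuity and, at the heading $a+\pi$,
  by~\eqref{e:min}. Since
  $u(\beta+\pi)\cdot r<u(\beta+\pi)\cdot c_\beta$, the right arc
  prolonged to $\beta^*$ is safe.

  Let $X(\psi)=c_{\beta^*}+u(\psi)$ and $m=\max(a,\psi^*)<a+\pi$. We
  have $p_Y(m)\leq p_X(m)$, by~\eqref{e:min} if $m=a$, and because
  $p_X(m)=h(m)$ if $m=\psi^*$. Also $p_Y(a+\pi)\geq p_X(a+\pi)$
  by~\eqref{e:min}. Hence there is a bridge from $X$ to $Y$ in
  $[m,a+\pi]$. Turn right to heading $\beta^*$, follow $X$ to the
  bridge, cross it, and continue along~$\cL$. All arcs are safe, so
  this path is feasible. It touches an edge at $X(\psi^*)$.
\end{proof}

It remains to bring an arbitrary path into the form $R\cL$ or $L\cR$.
For this we need a second rewriting rule, for the turns that
Lemma~\ref{l:short} does not cover.

\begin{lemma}\label{l:long}
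  A feasible $R\cL$ path whose right arc has length at least $\pi$ can
  be replaced by a right-turning path.
\end{lemma}
\begin{proof}
  Choose coordinates so that $\cL$ starts at the origin and has
  headings $[0,b]$, and let $t=(t_1,t_2)$ be its endpoint. The right
  arc has center $r=(0,-1)$ and contains $X(\psi)=r-u(\psi)$ for
  $\psi\in[0,\pi]$. If $t_2\geq0$, then $u(0)\cdot t\leq0=p_X(0)$ and
  $u(\pi)\cdot t\geq-2=p_X(\pi)$. A bridge from $X$ to $t$ gives an
  $RS$ path, which is feasible by convexity.

  If $t_2<0$, then $b>\pi$. Let $c$ be the left center of $\cL$ at
  heading $\pi$, and let $D$ be the unit disk about~$c$.
  By~\eqref{e:roll}, $D$ lies in the closed upper halfplane and $c$
  fits $[0,\min(b,2\pi)]$. If $b<2\pi$, then
  $u(\psi)\cdot(t-c)\geq1$ holds at $\psi=b$ by~\eqref{e:roll}, and at
  $\psi=2\pi$ because $t$ lies below~$D$. It holds in between as well,
  since there $u(\psi)$ is a combination of $u(b)$ and $u(2\pi)$ with
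  nonnegative coefficients of sum at least one. So in all cases $c$
  fits $[0,2\pi]$, that is, $D\subseteq P$.

  The vector $c-r$ has a heading $\psi\in(0,\pi)$. Leave the right arc
  at $X(\psi)$ and travel along this vector, which leads tangentially
  to~$D$. Go clockwise around $D$ until the tangent ray contains
  $t\notin D$, and follow that ray. This $RSRS$ path is feasible by
  convexity.
\end{proof}

\begin{prop}\label{p:normal}
  Every feasible path can be replaced by one of type $R\cL$ or $L\cR$.
\end{prop}
\begin{proof}
  First let the path consist of finitely many unit arcs. We use
  induction on their number, a single arc being trivial. By symmetry,
  let the first arc be~$R$. Replace the rest by a path $R\cL$ or
  $L\cR$. In the first case we are done. In the second we have a path
  $RL\cR$. If its left arc has length at most $\pi$,
  Lemma~\ref{l:short} yields a path $CS\cR$, which is of type $L\cR$.
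  Otherwise the mirror image of Lemma~\ref{l:long} replaces the part
  $L\cR$ by a left-turning path, and we obtain type $R\cL$.

  Now take any feasible path from $\vs$ to $t$, with heading
  function~$\theta$. Cut its domain into $k$ equal intervals, and on
  each of them join the end values of $\theta$ by a piece of slope $1$
  followed by a piece of slope~$-1$. These headings define paths from
  $\vs$ that consist of unit arcs and converge uniformly to the given
  path. The $k$th one lies in a polygon $P_k$ obtained by moving the
  edges of $P$ outward by some $\varepsilon_k\to0$. By the first
  paragraph, Lemma~\ref{l:start} and Proposition~\ref{p:edge}, all
  applied to $P_k$, it can be replaced in $P_k$ by a path of type
  $RLSLS$ or $LRSRS$. After removing full circles, the five lengths
  are bounded. Along a subsequence the type is constant and the
  lengths converge. The limit path has that type, lies in $P$, and
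  ends at~$t$.
\end{proof}

\section{Assembling the reachable region}

Let $\vq=(x,\theta)$ be a configuration in $P$, and let $J$ be the
largest interval containing $\theta$ on which $X_{\vq}$ stays in~$P$.
The \emph{rim} $A_{\vq}=X_{\vq}(J)$ consists of at most two unit arcs,
and of only one if $\vq$ is a boundary configuration. By convexity,
\[
  \DA(\vq)=P\cap T_{\vq},\qquad\text{where}\quad
  T_{\vq}=\{X_{\vq}(\psi)+\lambda e(\psi):\psi\in J,\ \lambda\geq0\}.
\]
The set $T_{\vq}$ is closed, is bounded by $O(1)$ arcs and straight
pieces, and can be found in $O(n)$ time. Put
$O_{\vq}=\DA(\vq)\setminus A_{\vq}$.

\begin{lemma}\label{l:rim}
  (i) The set $O_{\vq}$ is open relative to~$P$.
  (ii) If $\vq$ is a boundary configuration and $B\subseteq P$ is a
  segment or a unit arc of length at most $\pi$, then
  $B\setminus O_{\vq}$ is connected or empty.
\end{lemma}
\begin{proof}
  (i) Let $y=X_{\vq}(\psi)+\lambda e(\psi)\in O_{\vq}$, with
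  $\psi\in J$. The function $p_y-p_{X_{\vq}}$ vanishes at $\psi$ and
  has derivative $\lambda>0$ there. By Lemma~\ref{l:bridge}, every
  $y'$ near $y$ lies on a tangent ray of $X_{\vq}$ whose heading
  $\psi'$ is near~$\psi$. Just beyond an end of $J$, the arc has
  crossed the line of an edge and is moving away from it, so its
  tangent rays miss~$P$. Hence $y'\in P$ implies $\psi'\in J$. As
  $A_{\vq}$ is closed, the claim follows.

  (ii) The rim lies on the boundary of a closed unit disk $D$ that is
  disjoint from~$O_{\vq}$. If the claim fails, then by~(i) some
  subarc or subsegment of $B$ has its interior in $O_{\vq}$ and both
  ends outside~$O_{\vq}$. Since $\DA(\vq)$ is closed, these ends lie
  on the rim. So this piece is a chord of $D$, or an arc of
  $\partial D$ of length at most $\pi$, or the reflection of such an
  arc in its chord. In each case it lies in $D$, a contradiction.
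\end{proof}

We can now prove the result of~\cite{acmv}. Running times refer to the
real RAM.

\begin{theorem}\label{t:main}
  For every configuration $\vs$ in a convex polygon $P$ with $n$
  edges, the boundary of $\reach(\vs)$ consists of $O(n)$ unit arcs
  and pieces of edges, and $\reach(\vs)$ can be computed in $O(n^2)$
  time. Each of its points is reached by a $CS$ path, or by a $CCSCS$
  path whose last two arcs touch the boundary of~$P$.
\end{theorem}
\begin{proof}
  Let $Q$ consist of the final configurations of the canonical
  $RL$-starts, the counterclockwise anchors that can be reached from
  them by feasible $LSL$ paths, and the clockwise configurations
  defined in the mirror-image way. Then $|Q|\leq6n$. By
  Proposition~\ref{p:normal}, Lemma~\ref{l:start} and
  Proposition~\ref{p:edge},
  \begin{equation}\label{e:union}
    \reach(\vs)=\DA(\vs)\cup\bigcup_{\vq\in Q}\DA(\vq).
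  \end{equation}
  This proves the statement on path types.

  To compute $Q$, we test each of the $O(n)$ candidate canonical
  starts against all edges, and find each anchor from its definition.
  For each resulting configuration in $P$, we record how far its inner
  tangent circle can be followed forward and backward within~$P$. All
  this takes $O(n)$ time per candidate. Up to full circles, there is
  only one $LSL$ (or $RSR$) path from the end of a given start to a
  given anchor. It is feasible exactly when its arcs lie in the
  recorded ranges, which we check in constant time. So $Q$ is found in
  $O(n^2)$ time.

  Let $U=P\setminus\bigcup_{\vq\in Q}O_{\vq}$. By Lemma~\ref{l:rim},
  this set is closed and convex. Let $\mathcal{B}$ consist of the
  edges of $P$ and the two halves of each rim $A_{\vq}$, $\vq\in Q$. A
  point of $U$ on no member of $\mathcal{B}$ avoids $\partial P$ and
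  the closed sets $\DA(\vq)$, $\vq\in Q$, so it is interior to~$U$. A
  point on a rim is not interior to $U$, because the tangent ray from
  it leaves $U$ at once. Hence $\partial U$ is the union of the $O(n)$
  sets $B\cap U$ with $B\in\mathcal{B}$. Each of them is empty or a
  single piece of $B$, being the intersection of the intervals
  $B\setminus O_{\vq}$ of Lemma~\ref{l:rim}(ii).

  One such interval takes constant time: cut $B$ where it meets the
  circle of $A_{\vq}$, and test a point of each part for membership
  in~$T_{\vq}$. (If $B$ lies on that circle, nothing is removed.) So
  all pieces $B\cap U$ are found in $O(n^2)$ time, and we sort them
  around~$U$. The union of the sets $\DA(\vq)$, $\vq\in Q$, is
  $P\setminus U$ together with the pieces that lie on rims.

  Finally we add $\DA(\vs)=P\cap T_{\vs}$. The boundary of $T_{\vs}$
  cuts each piece and each edge into $O(1)$ parts, so the result has
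  complexity $O(n)$ and is obtained within the time bound.
  By~\eqref{e:union} and Lemma~\ref{l:rim}(i), its boundary lies on
  rims and on edges of~$P$.
\end{proof}

\end{document}
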